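\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\mcg}{\mathrm{Mod}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cTb}{\overline{\mathcal{T}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cSb}{\overline{\mathcal{S}}}
\newcommand{\qut}{\mathcal{Q}^1\mathcal{T}}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\pml}{\mathcal{PML}}
\newcommand{\cat}{\mathrm{CAT}(0)}

\begin{document}

\title[The Teichm\"uller flow and nonpositive curvature]{The Teichm\"uller flow has no nonpositively curved model}
\author{Claude}
\date{Autonomous unpublished manuscript}

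\begin{abstract}
We show that the Teichm\"uller and Weil--Petersson geodesic flows are not orbit equivalent on any moduli space of complex dimension at least two, even after passing to finite covers. More generally, no finite cover of such a Teichm\"uller flow is orbit equivalent to the geodesic flow of a Riemannian manifold, complete or not, whose universal cover is $\cat$. We also show that neither of the two flows admits an equivariant continuous orbit map to the other on any non-empty open invariant set. In contrast, Hamenst\"adt has constructed a measurable orbit map between them, and in complex dimension one they are orbit equivalent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection*{Context.} Let $S$ be a connected oriented surface of genus $g$ with $n$ punctures, of complexity $\xi=3g-3+n\geq 1$. Let $\cT$ be its Teichm\"uller space and $\mcg$ its mapping class group. The Teichm\"uller metric gives a geodesic flow on the bundle $\qut$ of unit area quadratic differentials. The Weil--Petersson metric, which is negatively curved but incomplete, gives a geodesic flow on its unit tangent bundle $U\cT$. Both descend to moduli space.

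An \emph{orbit equivalence} between two flows is a homeomorphism that sends orbits onto orbits. (For an incomplete flow, an orbit is a maximal trajectory.) By a theorem of Gromov, any two negatively curved metrics on a closed manifold have orbit equivalent geodesic flows \cite{Gro00}. That theorem does not apply to moduli space, but many of the things it would predict are true.
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item The closed orbits of both flows correspond to conjugacy classes of pseudo-Anosov mapping classes \cite{DW03, Wol03}.
\item Weil--Petersson closed orbits are dense, as Teichm\"uller closed orbits are \cite{BMM10}.
\item A geodesic of either metric that stays in the thick part fellow travels a geodesic of the other \cite{BMM11}.
\item On the modular surface, the correspondence between recurrent rays of the two metrics extends to a homeomorphism of circles of directions \cite{Gad}.
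\end{enumerate}
The strongest comparison we know of is due to Hamenst\"adt \cite{Ham15}.

\begin{theorem}[Hamenst\"adt]\label{T:Ham}
Suppose $\xi\geq 2$. There is a flow invariant Borel set $\mathcal{E}\subset \qut/\mcg$, of full measure for every invariant probability measure, and a measurable injection $\mathcal{E}\to U\cT/\mcg$ that sends Teichm\"uller orbits to Weil--Petersson orbits. It is continuous on every compact invariant set.
\end{theorem}

\subsection*{No orbit equivalence.} To our knowledge it has remained open whether the two flows are orbit equivalent. We settle this for every surface.

\begin{theorem}\label{T:WP}
If $\xi\geq 2$ and $\Gamma,\Gamma'\subset\mcg$ are torsion-free subgroups of finite index, then the Teichm\"uller flow on $\qut/\Gamma$ is not orbit equivalent to the Weil--Petersson flow on $U\cT/\Gamma'$. If $\xi=1$, there is a $\mcg$-equivariant orbit equivalence $U\cT\to\qut$.
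\end{theorem}

The second statement follows quickly from \cite{BMM10} and is close to the results of \cite{Gad}. We prove it in Appendix \ref{A:one}. Everywhere else we assume $\xi\geq 2$.

\subsection*{Nonpositive curvature.} The first statement is a special case of our main result, in which the manifold need not be complete or of finite volume.

\begin{theorem}\label{T:main}
Let $\Gamma\subset\mcg$ be a torsion-free subgroup of finite index, and let $N$ be a Riemannian manifold whose universal cover is a $\cat$ space. Then the Teichm\"uller flow on $\qut/\Gamma$ is not orbit equivalent to the geodesic flow of $N$.
\end{theorem}

The hypothesis holds for every complete manifold of nonpositive curvature, and for the Weil--Petersson metric on $\cT/\Gamma'$. Masur proved that the Teichm\"uller metric is not negatively curved in the sense of Busemann \cite{Mas75}. Theorem \ref{T:main} shows that an obstruction to nonpositive curvature is already present in the topology of its foliation by orbits.

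\subsection*{Orbit maps.} One could ask for less than a homeomorphism, or discard a closed set of orbits such as the non-principal strata. An \emph{orbit map} is a continuous map that sends each orbit into an orbit and is locally injective in the time parameter. Given $\Gamma\subset \mcg$, we call a subset of $\qut$ or $U\cT$ \emph{invariant} if it is a $\Gamma$-invariant union of orbits.

\begin{theorem}\label{T:local}
Let $\Gamma\subset\mcg$ have finite index.
\begin{enumerate}
\item No non-empty open invariant subset of $\qut$ admits a $\Gamma$-equivariant orbit map to $U\cT$.
\item No non-empty open invariant subset of $U\cT$ admits a $\Gamma$-equivariant orbit map to $\qut$.
\end{enumerate}
\end{theorem}

For maps that are defined everywhere, equivariance can be dropped.

\begin{corollary}\label{C:maps}
Suppose $S$ is not the twice punctured torus, and let $\Gamma,\Gamma'\subset\mcg$ be torsion-free subgroups of finite index. There is no orbit map, in either direction, between $\qut/\Gamma$ and $U\cT/\Gamma'$.
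\end{corollary}

If orbits are required to go to complete geodesics, the target can be any $\cat$ space and the action can be arbitrary.

\begin{theorem}\label{T:lines}
Let a finite index subgroup $\Gamma\subset\mcg$ act by isometries on a $\cat$ space $X$, and let $V\subset\qut$ be non-empty, open, and invariant. No continuous equivariant map $V\to X$ sends every orbit homeomorphically onto a bi-infinite geodesic.
\end{theorem}

\subsection*{A few remarks.} Two earlier lines of work are close to these results.

\begin{remark}
Wolpert described the limits of Weil--Petersson geodesics under high powers of Dehn twists \cite{Wol03}, and Brock used such limits to show that the action of $\mcg$ does not extend continuously to the Weil--Petersson visual sphere \cite{Bro05}. We use the same limits in Section \ref{S:WP}. Brock's theorem concerns one particular identification of rays with different base points, in which finite rays are matched by their endpoints. An orbit map need not respect base points or endpoints.
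\end{remark}

\begin{remark}
Kapovich and Leeb \cite{KL96} and Bridson \cite{Bri10} restricted the actions of mapping class groups on $\cat$ spaces by semisimple isometries. We allow parabolic isometries. Moreover, no restriction on group actions alone could prove Theorem \ref{T:main}, since the Weil--Petersson action exists.
\end{remark}

\subsection*{Outline of the proof.} Suppose there is an orbit equivalence as in Theorem \ref{T:main}. Then $\Gamma$ acts on the universal cover $Y$ of $N$ and on its completion. We reach a contradiction in three steps.
\begin{enumerate}
\setlength{\itemsep}{7pt}
\item In Proposition \ref{P:link} we find Teichm\"uller orbits that follow one given orbit, twist many times about a multi-curve, and then follow a translate of a second given orbit.
\item In Proposition \ref{P:bounded} we show that Dehn twists have bounded orbits in $Y$. Otherwise, convexity would make a $(2\xi+1)$-dimensional family of Jenkins--Strebel differentials inject into the $2\xi$-dimensional manifold $Y$. This step adapts the idea of \cite{Mas75}.
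\item In Proposition \ref{P:point} we show that each Dehn twist fixes exactly one point of the completion. Connectivity of the curve graph then gives a point fixed by $\Gamma$, which is impossible.
\end{enumerate}
Theorem \ref{T:local} and Corollary \ref{C:maps} are proved in Section \ref{S:WP}, and Theorem \ref{T:lines} in Section \ref{S:lines}.

\subsection*{Open problems.} Our arguments leave several questions unanswered. Theorem \ref{T:local} assumes equivariance, and the fundamental group of an open invariant set can be much larger than $\Gamma$.

\begin{question}
Can non-empty open invariant subsets of the two flows on moduli space be orbit equivalent, by a map that does not lift to Teichm\"uller space?
\end{question}

The Teichm\"uller flow is itself the geodesic flow of a uniquely geodesic Finsler metric. We do not know what happens for Riemannian metrics with no curvature assumption.

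\begin{question}
Is the Teichm\"uller flow orbit equivalent to the geodesic flow of some Riemannian metric on moduli space?
\end{question}

\section{Following an orbit through a multitwist}

In this section we describe the Teichm\"uller flow using measured laminations and prove Proposition \ref{P:link}, which underlies most of the paper.

Let $\ml$ be the space of measured laminations, $\pml\cong S^{2\xi-1}$ its projectivization, and $i$ the intersection number. A curve always means an isotopy class of essential, non-peripheral simple closed curves. A pair $\eta,\mu\in\ml$ \emph{fills} if $i(\eta,\nu)+i(\mu,\nu)>0$ for all non-zero $\nu\in\ml$. This is an open condition. By \cite{HM79, GM91}, taking horizontal and vertical foliations gives a $\mcg$-equivariant homeomorphism
\[
\qut\cong\{(\eta,\mu)\in\ml\times\ml : \eta,\mu \text{ fill and } i(\eta,\mu)=1\}.
\]
In these coordinates the flow is $a_t(\eta,\mu)=(e^{-t}\eta,e^{t}\mu)$, and its orbits correspond to filling pairs $([\eta],[\mu])\in\pml\times\pml$.

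We use the following standard facts; see \cite{FLP, FM12, MP89}. Curves are dense in $\pml$. The curve graph, whose edges join disjoint curves, is connected. A pseudo-Anosov class $\phi$ has laminations $\lambda^\pm$ with $\phi\lambda^\pm=K^{\pm1}\lambda^\pm$ for some $K>1$, and each of them fills with every lamination that is not a multiple of it. For $[\mu]\neq[\lambda^-]$ we have $\phi^k[\mu]\to[\lambda^+]$. As $\phi$ varies, the pairs $([\lambda^-],[\lambda^+])$ are dense in $\pml\times\pml$. Note that $\phi$ acts on the orbit $([\lambda^-],[\lambda^+])$ as $a_{\log K}$.

A \emph{positive multitwist} is a product $\gamma=\prod_j T_{\alpha_j}^{n_j}$ of Dehn twists about distinct disjoint curves, with all $n_j>0$. Set
\[
P_\gamma\lambda=\sum_j n_j\, i(\lambda,\alpha_j)\,\alpha_j ,
\]
so that $i(\eta,P_\gamma\lambda)=i(P_\gamma\eta,\lambda)$. For every curve $\delta$ and every $\lambda\in\ml$,
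\begin{equation}\label{E:twist}
\left| i(\gamma^{\pm1}\lambda,\delta)-i(P_\gamma\lambda,\delta)\right|\leq i(\lambda,\delta).
\end{equation}
This is \cite[Proposition 3.4]{FM12} when $\lambda$ is a curve, and it follows in general by continuity. We say that $\gamma$ \emph{links} $q\in\qut$ to $q'\in\qut$ if there are $\eta,\lambda\in\ml$ with
\[
q=(\eta,P_\gamma\lambda)\quad\text{and}\quad q'=(P_\gamma\eta,\lambda).
\]

\begin{proposition}\label{P:link}
If $\gamma$ links $q$ to $q'$, then there is a sequence $q_k\to q$ such that $\gamma^{-k}a_{\log k}\,q_k\to q'$.
\end{proposition}

\begin{proof}
By \eqref{E:twist}, $k^{-1}\gamma^k\lambda\to P_\gamma\lambda$ and $k^{-1}\gamma^{-k}\eta\to P_\gamma\eta$. So there are $c_k\to1$ such that $q_k=(\eta,c_kk^{-1}\gamma^k\lambda)$ lies in $\qut$ for large $k$. Then $q_k\to q$, and
\[
\gamma^{-k}a_{\log k}\,q_k=(k^{-1}\gamma^{-k}\eta,\,c_k\lambda)\to q'. \qedhere
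\]
\end{proof}

From now on $\Gamma\subset \mcg$ has finite index, and $m>0$ is an integer such that $T_\alpha^m\in\Gamma$ for every curve $\alpha$. Define the incoming and outgoing sets
\[
I_\alpha=\{(\eta,\mu)\in\qut:[\mu]=[\alpha]\},\qquad O_\alpha=\{(\eta,\mu)\in\qut:[\eta]=[\alpha]\}.
\]
These are non-empty closed subsets of $\qut$, and topological manifolds of dimension $2\xi$. A lamination that fills with $\alpha$ crosses $\alpha$. Rescaling $\lambda$ in the definition above therefore shows that
\begin{equation}\label{E:all}
T_\alpha^m \text{ links each point of } I_\alpha \text{ to some point of each orbit in } O_\alpha.
\end{equation}

Suppose $\Gamma$ acts by isometries on a $\cat$ space $X$, and $V\subset\qut$ is open and invariant. A \emph{straightening} is a continuous equivariant map $F\colon V\to X$ such that every path $t\mapsto F(a_tq)$ is injective and lies on a geodesic.

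\begin{corollary}\label{C:align}
Let $F\colon V\to X$ be a straightening, and suppose $\gamma\in\Gamma$ links $q\in V$ to $q'\in V$. For each $t\in\bR$ there are sequences $x_k(t)\to F(a_tq)$ and $y_k(t)\to F(a_tq')$ with the following property. If $s<t$ and $s'<t'$, then for large $k$ the points
\[
x_k(s),\quad x_k(t),\quad \gamma^ky_k(s'),\quad \gamma^ky_k(t')
\]
lie in this order on a geodesic.
\end{corollary}

\begin{proof}
Take $x_k(t)=F(a_tq_k)$ and $y_k(t)=F(a_t\gamma^{-k}a_{\log k}\,q_k)$, which are defined for large $k$. By equivariance, $\gamma^ky_k(t)=F(a_{t+\log k}\,q_k)$.
\end{proof}

The next lemma provides linked pairs inside any open invariant set.

\begin{lemma}\label{L:dense}
Let $V\subset\qut$ be non-empty, open, and invariant. There is a dense set $\mathcal{U}\subset\pml$ of pseudo-Anosov fixed points, containing both fixed points of some pseudo-Anosov element of $\Gamma$, such that $V$ contains the orbits $([\lambda],[\mu])$ and $([\mu],[\lambda])$ whenever $[\lambda]\in\mathcal{U}$ and $[\mu]\neq[\lambda]$.
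\end{lemma}

\begin{proof}
The orbits in $V$ form an open $\Gamma$-invariant set $\Omega\subset\pml\times\pml$. It contains the pair $([\lambda^-],[\lambda^+])$ of some pseudo-Anosov $\phi\in\Gamma$. If $[\mu]\neq[\lambda^-]$, then $\phi^k([\lambda^-],[\mu])$ converges to this pair, so $([\lambda^-],[\mu])\in\Omega$.

In particular, if $h\in\Gamma$ moves $[\lambda^-]$, then $\Omega$ contains both $([\lambda^-],h[\lambda^-])$ and $(h[\lambda^-],[\lambda^-])$. So the intersection of $\Omega$ with its image under the exchange of factors is non-empty. Replace $\Omega$ by this intersection, and choose $\phi$ again. The first paragraph now applies to both $\phi$ and $\phi^{-1}$, and we let $\mathcal{U}$ be the union of the $\Gamma$-orbits of $[\lambda^-]$ and $[\lambda^+]$. The closure of $\mathcal{U}$ contains the attracting fixed point of every pseudo-Anosov element of $\Gamma$, so $\mathcal{U}$ is dense.
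\end{proof}

\section{A dimension count for double twists}

In this section and the next we suppose, for contradiction, that there is an orbit equivalence $\qut/\Gamma\to UN$ as in Theorem \ref{T:main}.

Let $Y$ be the universal cover of $N$. Comparing dimensions gives $\dim Y=2\xi\geq4$. So the sphere bundles $\qut$ and $UY$ are simply connected, and the orbit equivalence lifts to an orbit equivalence
\[
\Phi\colon\qut\to UY .
\]
This lift is equivariant for an isomorphism $\Gamma\to\pi_1(N)$, through which $\Gamma$ acts on $Y$ by isometries. Let $F\colon\qut\to Y$ be $\Phi$ followed by the projection to $Y$. Local geodesics in a $\cat$ space are geodesics \cite[II.1.4]{BH99}, so $F$ is a straightening. The vector $\Phi(q)$ points either towards $F(a_1q)$ or away from it, and by continuity the same alternative holds for all $q$. Replacing $\Phi$ by $-\Phi$ if necessary, we assume it points towards $F(a_1q)$.

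\begin{proposition}\label{P:bounded}
For every curve $\alpha$, the twist $T_\alpha^m$ has bounded orbits in $Y$.
\end{proposition}

The main point is to consider twists about two curves at once.

\begin{lemma}\label{L:double}
If $\gamma\in\Gamma$ is a positive multitwist about two disjoint curves $\alpha\neq\beta$, then $\gamma$ has bounded orbits in $Y$.
\end{lemma}

\begin{proof}
Let $A\subset\ml$ be the set of laminations that fill with $\alpha+\beta$. It is open, and it is dense because it contains all pseudo-Anosov laminations. Every element of $A$ crosses both $\alpha$ and $\beta$, and fills with $a\alpha+b\beta$ for all $a,b>0$.

Extend $\{\alpha,\beta\}$ to a pants decomposition. On the open set of laminations that cross every pants curve, $i(\cdot,\alpha)$ and $i(\cdot,\beta)$ are two of the Dehn--Thurston coordinates \cite{PH92}. Hence the set $\{[P_\gamma\lambda]:\lambda\in A\}$ contains an open interval $J$ of the arc $\{[a\alpha+b\beta]:a,b>0\}$. Consider
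\[
Z=\{(\eta,\mu)\in\qut:\eta\in A,\ [\mu]\in J\}.
\]
A point of $Z$ is determined by $[\eta]$ and the two weights of $\mu$, so $Z$ is a manifold of dimension $2\xi+1$. For each $q=(\eta,\mu)\in Z$ there is $\lambda\in A$ with $P_\gamma\lambda=\mu$, and $\gamma$ links $q$ to $(P_\gamma\eta,\lambda)$.

Suppose $\gamma$ has unbounded orbits. Restrict $k$ to a sequence along which $d(y,\gamma^ky)\to\infty$ for one, and hence every, $y\in Y$. We will show that $F$ is injective on $Z$. Since $\dim Y=2\xi$, this contradicts invariance of domain.

Let $q^1,q^2\in Z$ have the same image $x$ under $F$. For $j=1,2$, Corollary \ref{C:align} gives unit speed segments $c^j_k$, of length $L^j_k$, from a point $x^j_k$ to a point $\gamma^ky^j_k$. Here $x_k^j\to x$, the sequence $y_k^j$ converges, and the initial vector of $c_k^j$ tends to $\Phi(q^j)$. The lengths $L_k^1$ and $L_k^2$ tend to infinity and their difference is bounded. For fixed $s>0$, convexity of the metric \cite[II.2.2]{BH99} gives
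\[
d\left(c^1_k(s),\,c^2_k(sL^2_k/L^1_k)\right)\leq d(x^1_k,x^2_k)+\frac{s}{L^1_k}\,d(y^1_k,y^2_k)\longrightarrow0 .
\]
Thus $\exp(s\Phi(q^1))=\exp(s\Phi(q^2))$ for small $s$. So $\Phi(q^1)=\Phi(q^2)$ and $q^1=q^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:bounded}]
Since $\xi\geq2$, there is a curve $\beta\neq\alpha$ disjoint from $\alpha$. Apply Lemma \ref{L:double} to $\gamma_1=T_\alpha^{2m}T_\beta^m$ and $\gamma_2=T_\alpha^mT_\beta^m$. Then $d(y,T_\alpha^{mk}y)=d(\gamma_2^ky,\gamma_1^ky)$ is bounded independently of $k$.
\end{proof}

\section{A fixed point from the curve graph}

In this section we finish the proof of Theorem \ref{T:main}. Let $X$ be the metric completion of $Y$. It is a complete $\cat$ space, so every isometry with bounded orbits fixes a point of $X$ \cite[II.3.11, II.2.8]{BH99}.

\begin{proposition}\label{P:point}
For every curve $\alpha$, the twist $T_\alpha^m$ fixes exactly one point of $X$.
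\end{proposition}

We say that a function $f$ \emph{descends along} a unit vector $v$ at $x$ if $f(\exp(tv))=f(x)-t$ for all small $t>0$.

\begin{lemma}\label{L:descent}
On a $\cat$ Riemannian manifold, a convex $1$-Lipschitz function descends along at most one unit vector at each point.
\end{lemma}

\begin{proof}
Suppose $f$ descends along $v$ and $w$ at $x$. For small $t>0$, let $z$ be the midpoint of $\exp(tv)$ and $\exp(tw)$. Convexity gives $f(z)\leq f(x)-t$, so $d(x,z)\geq t$. The $\cat$ inequality gives
\[
d(x,z)^2\leq t^2-\tfrac14\, d(\exp(tv),\exp(tw))^2 .
\]
Hence $v=w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:point}]
Write $T=T_\alpha^m$. By Proposition \ref{P:bounded}, $T$ has a fixed point in $X$, and
\[
D(x,y)=\limsup_{k\to\infty}d(x,T^ky)
\]
is finite on $X\times X$. It is convex and $1$-Lipschitz in each variable. Let $q\in I_\alpha$ and $q'\in O_\alpha$, and put $x=F(q)$ and $y=F(q')$. By \eqref{E:all} and Corollary \ref{C:align}, for all $t>0$,
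\begin{align}
D(F(a_tq),y)&=D(x,y)-d(x,F(a_tq)), \label{E:in}\\
D(x,F(a_{-t}q'))&=D(x,y)-d(y,F(a_{-t}q')). \label{E:out}
\end{align}

We first show that $F(I_\alpha)=Y$. Fix $q'$. By \eqref{E:in}, the function $D(\cdot,y)$ descends along $\Phi(q)$ for every $q\in I_\alpha$. By Lemma \ref{L:descent}, $F$ is injective on $I_\alpha$. Since $I_\alpha$ and $Y$ have the same dimension, $F(I_\alpha)$ is open. It is also closed, because $\Phi(I_\alpha)$ is closed in $UY$ and the projection $UY\to Y$ is proper. So $F(I_\alpha)=Y$. The same argument, using \eqref{E:out} and the vectors $-\Phi(q')$, shows that $F(O_\alpha)=Y$.

It follows that \eqref{E:in} holds for all $y\in Y$, and by continuity for all $y\in X$. If $T$ fixes $p\in X$, then $D(\cdot,p)=d(\cdot,p)$. So $d(\cdot,p)$ descends along $\Phi(q)$ for every $q\in I_\alpha$. Being $1$-Lipschitz, it has gradient $-\Phi(q)$ at $F(q)$ whenever it is differentiable there.

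Suppose $T$ fixes both $p$ and $p'$. Since $F(I_\alpha)=Y$, the Lipschitz function $d(\cdot,p)-d(\cdot,p')$ has zero gradient almost everywhere on $Y$. So it is constant on $Y$, and hence on $X$. Its values at $p$ and $p'$ are $-d(p,p')$ and $d(p,p')$. Therefore $p=p'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $p_\alpha\in X$ be the fixed point of $T_\alpha^m$. If $\beta$ is disjoint from $\alpha$, then $T_\beta^m$ commutes with $T_\alpha^m$, so it fixes $p_\alpha$, and $p_\beta=p_\alpha$. The curve graph is connected, so all the $p_\alpha$ coincide. Since $hp_\alpha=p_{h\alpha}$ for $h\in\Gamma$, this point is fixed by $\Gamma$.

On the other hand, a pseudo-Anosov $\phi\in\Gamma$ satisfies $\phi q=a_Lq$ for some $q$ and some $L>0$. The points $\phi^kF(q)=F(a_{kL}q)$ are distinct and lie in order on a geodesic. So $\phi$ has unbounded orbits, which is a contradiction.
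\end{proof}

\section{Limits of twisted Weil--Petersson geodesics}\label{S:WP}

In this section we prove Theorem \ref{T:local} and Corollary \ref{C:maps}. Here $d$ is the Weil--Petersson distance and $\cTb$ is the completion of $\cT$. Let $\cS_\alpha\subset\cTb$ be the stratum where $\alpha$, and no other curve, is pinched. The twist $T_\alpha$ fixes its closure $\cSb_\alpha$ pointwise. We use the following facts.
\begin{enumerate}
\setlength{\itemsep}{4pt}
\item[(W1)] The completion $\cTb$ is the augmented Teichm\"uller space, with the topology given by extended Fenchel--Nielsen coordinates. It is $\cat$, and $\cT$ is convex in it \cite{Mas76, Wol87, Wol03}.
\item[(W2)] Length functions of curves and measured laminations are strictly convex along geodesics in $\cT$, and $d(x,\cSb_\alpha)^2\leq 2\pi\ell_\alpha(x)$ \cite{Wol87, Wol08}.
\item[(W3)] A geodesic segment in $\cTb$ that starts in $\cT$ stays in $\cT$, except possibly at its other endpoint \cite{DW03, Wol03}.
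\item[(W4)] Every pseudo-Anosov class translates an axis in $\cT$ \cite{DW03, Wol03}, and the vectors tangent to these axes are dense in $U\cT$ \cite{BMM10}.
\item[(W5)] For every such axis $A$ and curve $\alpha$, we have $d(A(t),\cSb_\alpha)\to\infty$ as $|t|\to\infty$.
\end{enumerate}
To see (W5), recall that assigning a Bers curve to a surface is a coarsely Lipschitz map from $\cT$ to the curve graph, by \cite{Bro03}, and that pseudo-Anosov classes act on the curve graph with positive translation length \cite{MM99}.

\subsection*{From Teichm\"uller to Weil--Petersson.} The first direction needs only one Dehn twist. An equivariant orbit map to $U\cT$, followed by the projection to $\cT$, is a straightening. So part (1) of Theorem \ref{T:local} follows from the next statement.

\begin{proposition}\label{P:TtoWP}
If $V\subset\qut$ is non-empty, open, and invariant, there is no straightening $F\colon V\to\cT$.
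\end{proposition}

\begin{proof}
Suppose $F$ exists. Fix a curve $\alpha$ and put $T=T_\alpha^m$. By Lemma \ref{L:dense}, $V$ meets both $I_\alpha$ and $O_\alpha$. Take $q\in V\cap I_\alpha$ and $q'\in V\cap O_\alpha$, and put $x=F(q)$ and $y=F(q')$. Let $c\colon[0,b)\to\cT$ be the maximal geodesic from $x$ through $F(a_1q)$, and let $c'\colon[0,b')\to\cT$ be the maximal geodesic from $y$ through $F(a_{-1}q')$. We claim that $c$ and $c'$ have finite length and end at the same point of $\cS_\alpha$.

By \eqref{E:all} and Corollary \ref{C:align}, there are $x_k\to x$ and $y_k\to y$ such that the segments $c_k=[x_k,T^ky_k]$ have the following properties. The initial vector of $c_k$ tends to that of $c$, and the initial vector of the reverse of $T^{-k}c_k$ tends to that of $c'$. The length $L_k$ of $c_k$ is bounded, since $T$ fixes a point of $\cTb$. Pass to a subsequence with $L_k\to L$.

If $b>L$, then $T^ky_k\to c(L)\in\cT$, contradicting proper discontinuity. So $b\leq L$, and $c$ ends at a point $p\in\cTb\setminus\cT$. If $\delta$ is a curve with $i(\delta,\alpha)=0$, then by (W2) the length $\ell_\delta$ is at most $\max(\ell_\delta(x_k),\ell_\delta(y_k))$ along $c_k$. So $\ell_\delta$ is bounded along $c$, and by the collar lemma no curve pinched at $p$ crosses $\delta$. Every curve other than $\alpha$ crosses some such $\delta$, so $p\in\cS_\alpha$. In the same way $b'\leq L$, and $c'$ ends at a point $p'\in\cS_\alpha$.

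The points of $c_k$ at distance $\min(b,L_k)$ from $x_k$ converge to $p$. Since $T$ fixes $p'$, the points of $c_k$ at distance $\max(L_k-b',0)$ from $x_k$ converge to $p'$. If $L-b'<b$, then $p'=c(L-b')$ lies in $\cT$, which is false. If $L-b'>b$, then $p$ is an interior point of $[x,p']$, contradicting (W3). So $L-b'=b$ and $p=p'$, proving the claim.

Since $q$ and $q'$ were chosen independently, $p$ does not depend on $q$. Let $\beta\neq\alpha$ be disjoint from $\alpha$. Then $T_\beta^m$ preserves $V\cap I_\alpha$, so it fixes $p$. But $\cS_\alpha$ is the Teichm\"uller space of $S\setminus\alpha$, on which $T_\beta^m$ has no fixed point.
\end{proof}

\subsection*{From Weil--Petersson to Teichm\"uller.} The second direction uses two twists. Teichm\"uller geodesics detect the ratio of two large twists, and we will see that Weil--Petersson geodesics do not.

Fix disjoint curves $\alpha\neq\beta$. For $x,y\in\cT$, let $E(x,y)$ be the infimum of the lengths of paths in $\cTb$ from $x$ to $y$ that meet both $\cSb_\alpha$ and $\cSb_\beta$. Call a sequence $\gamma_k=T_\alpha^{r_k}T_\beta^{s_k}$ \emph{admissible} if $|r_k|\to\infty$ and $|s_k|\to\infty$. The next lemma is an instance of Wolpert's description of limits of geodesics \cite{Wol03}; we give a direct proof.

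\begin{lemma}\label{L:limit}
If $\gamma_k$ is admissible, then $d(x,\gamma_ky)\to E(x,y)$. Moreover, there are points $w_k\in[x,\gamma_ky]$ with
\[
d(w_k,\cSb_\alpha\cup\cSb_\beta)\to0\quad\text{and}\quad d(x,w_k)+d(w_k,y)\leq E(x,y)+o(1).
\]
\end{lemma}

\begin{proof}
Given a path that meets both closed strata, apply a power of $T_\alpha$ to the part after a point of $\cSb_\alpha$, and a power of $T_\beta$ to the part after a point of $\cSb_\beta$. The result is a path of the same length that still meets both closed strata. This operation shows that $d(x,\gamma_ky)\leq E(x,y)$.

We next show that the minimum of $\ell_\alpha$ on $[x,\gamma_ky]$ tends to $0$. Extend $\{\alpha,\beta\}$ to a pants decomposition $\mathcal{P}$. By (W2), all curves of $\mathcal{P}$ have length at most some constant $B$ on all of these segments. Given $\epsilon>0$, let $K\subset\cTb$ be the set where all curves of $\mathcal{P}$ have length at most $B$ and $\ell_\alpha\geq\epsilon$. By (W1), $K$ is the union of the translates of a compact set under the group of twists about $\mathcal{P}$.

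Let $\theta$ be the Fenchel--Nielsen twist coordinate of $\alpha$, normalized so that $T_\alpha$ adds $1$. It is continuous on a neighborhood of $K$, and each twist about $\mathcal{P}$ changes it by a constant. So $\theta$ is uniformly continuous on $K$, and changes by a bounded amount along any path in $K$ of length at most $E(x,y)$. Since $|\theta(\gamma_ky)-\theta(x)|\to\infty$, the segment $[x,\gamma_ky]$ is not contained in $K$ for large $k$. This proves the assertion about $\ell_\alpha$, and the same argument applies to $\ell_\beta$.

By (W2), we can add to $[x,\gamma_ky]$ two detours of length $o(1)$, one touching $\cSb_\alpha$ and the other touching $\cSb_\beta$. Let $w_k$ be the point where the first detour begins. Untwisting as in the first paragraph gives a path from $x$ to $y$, through $w_k$, that meets both closed strata and has length $d(x,\gamma_ky)+o(1)$. Both statements follow.
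\end{proof}

Let $v_k$ be the initial vector of $[x,\gamma_ky]$, and let $u_k$ be the terminal vector of $[\gamma_k^{-1}x,y]$. Then $v_k$ and $\gamma_ku_k$ lie on the same orbit.

\begin{lemma}\label{L:vectors}
The vectors $v_k$ and $u_k$ converge to limits $v(x,y)$ and $u(x,y)$ that do not depend on the admissible sequence. Every non-empty open invariant set $W\subset U\cT$ contains both limits for some choice of $x$ and $y$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:limit}, $E(\cdot,y)$ is a limit of distance functions, so it is convex and $1$-Lipschitz. It descends along every accumulation point of the $v_k$. By Lemma \ref{L:descent}, there is only one such vector, and it is determined by $E$. The same argument, applied to $E(x,\cdot)$ and the sequence $\gamma_k^{-1}$, handles $-u_k$.

By (W4) there is a pseudo-Anosov $\phi\in\Gamma$ whose axis $A$ has its tangent vectors in $W$. Take $x=A(-R)$ and $y=A(R)$, where $R$ is a large multiple of the translation length of $\phi$. Joining $x$ to $y$ through a fixed point of $\cSb_\alpha\cap\cSb_\beta$ shows that $E(x,y)\leq 2R+C-1$ for a constant $C>0$ independent of $R$.

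Let $w_k$ be as in Lemma \ref{L:limit}, and put $\rho_k=d(x,w_k)$. For large $k$ we have $d(w_k,y)\leq 2R-\rho_k+C$. Compare the triangle with vertices $x,w_k,y$ to a Euclidean triangle. By the law of cosines, the angle $\vartheta_k$ between $v_k$ and $A'(-R)$ satisfies
\[
1-\cos\vartheta_k\leq\frac{C}{\rho_k}+\frac{C^2}{4R\rho_k}.
\]
Also $\liminf_k\rho_k\geq d(x,\cSb_\alpha\cup\cSb_\beta)$, which tends to infinity with $R$ by (W5). So the angle between $v(x,y)$ and $A'(-R)$ tends to $0$ as $R\to\infty$. A power of $\phi$ takes $A'(-R)$ to $A'(0)$, and $W$ is open and $\phi$-invariant. Hence $v(x,y)\in W$ for large $R$. Symmetrically, $u(x,y)\in W$ for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}, part (2)]
Suppose $G\colon W\to\qut$ is an equivariant orbit map, and choose $x$ and $y$ as in Lemma \ref{L:vectors}. Write $G(v(x,y))=(\eta,\mu)$ and $G(u(x,y))=(\eta',\mu')$. We claim that one of $[\eta]$ and $[\mu]$ is $[\alpha]$.

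Use the admissible sequence $\gamma_k=T_\alpha^{mk^2}T_\beta^{mk}\in\Gamma$. For large $k$ the vectors $v_k$ and $u_k$ lie in $W$. Write $G(v_k)=(\eta_k,\mu_k)$ and $G(u_k)=(\eta_k',\mu_k')$. Since $v_k$ and $\gamma_ku_k$ lie on one orbit, there are $t_k\in\bR$ with
\[
\gamma_k\eta_k'=e^{-t_k}\eta_k,\qquad\gamma_k\mu_k'=e^{t_k}\mu_k .
\]
Proper discontinuity gives $|t_k|\to\infty$.

Suppose $t_k\to+\infty$ along a subsequence. Since $\gamma_k$ fixes $\alpha$, we get $i(\eta',\alpha)=\lim e^{-t_k}i(\eta_k,\alpha)=0$. The pair $\eta',\mu'$ fills, so $i(\mu',\alpha)>0$. By \eqref{E:twist},
\[
(mk^2)^{-1}\gamma_k\mu_k'\longrightarrow i(\mu',\alpha)\,\alpha ,
\]
and hence $[\mu]=[\alpha]$. If $t_k\to-\infty$, the same argument gives $[\eta]=[\alpha]$. This proves the claim.

The sequence $T_\alpha^{mk}T_\beta^{mk^2}$ has the same limit vectors, so one of $[\eta]$ and $[\mu]$ is $[\beta]$. Thus $\{[\eta],[\mu]\}=\{[\alpha],[\beta]\}$. This is impossible, because $\alpha$ and $\beta$ do not fill.
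\end{proof}

\begin{proof}[Proof of Corollary \ref{C:maps}]
An orbit map in either direction lifts to an orbit map of universal covers. The lift is injective on each orbit, and equivariant for a homomorphism $\rho$ from a torsion-free finite index subgroup $\Gamma_0\subset\mcg$ to $\mcg$. Each pseudo-Anosov element of $\Gamma_0$ translates an orbit of the source flow, so it is not in the kernel of $\rho$. An infinite subgroup with no pseudo-Anosov element has a non-empty canonical reduction system \cite{Iva92}, and no non-empty multi-curve is $\Gamma_0$-invariant. So the kernel is finite, and hence trivial.

When $\xi\geq2$ and $S$ is not the twice punctured torus, every injection of a finite index subgroup of $\mcg$ into $\mcg$ agrees, on a smaller finite index subgroup, with conjugation by an extended mapping class $\psi$; see \cite{BM06} and the work of Irmak and of Bell and Margalit cited there. The class $\psi$ acts on both bundles and preserves their orbits. Composing the lift with $\psi^{-1}$ gives an equivariant orbit map, contradicting Theorem \ref{T:local}.
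\end{proof}

\section{The endpoints of complete geodesics}\label{S:lines}

In this section we prove Theorem \ref{T:lines}. We may replace $X$ by its completion, and we give $X\cup\partial X$ the cone topology. Suppose $F\colon V\to X$ is a straightening that maps every orbit onto a bi-infinite geodesic. For an orbit $([\eta],[\mu])$ in $V$, let $\zeta(\eta,\mu)\in\partial X$ be the forward endpoint of its image. Since $F$ is continuous, so is $\zeta$. Fix $o\in X$, and let $\mathcal{U}$ be as in Lemma \ref{L:dense}.

\begin{lemma}\label{L:endpoint}
If $\gamma\in\Gamma$ is a positive multitwist and $[\eta],[\lambda]\in\mathcal{U}$, then $\gamma^ko\to\zeta(\eta,P_\gamma\lambda)$.
\end{lemma}

\begin{proof}
After rescaling $\lambda$, the points $q=(\eta,P_\gamma\lambda)$ and $q'=(P_\gamma\eta,\lambda)$ lie in $V$. By Corollary \ref{C:align}, the segments $[x_k(0),\gamma^ky_k(0)]$ converge, uniformly on bounded intervals, to the ray $F(\{a_tq:t\geq0\})$. So $\gamma^ky_k(0)$ converges to the endpoint of this ray. The points $\gamma^ko$ stay a bounded distance from $\gamma^ky_k(0)$, so they have the same limit.
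\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lines}]
Applying Lemma \ref{L:endpoint} to $T_\alpha^m$ shows that $\zeta_\alpha=\zeta(\eta,\alpha)$ does not depend on $[\eta]\in\mathcal{U}$.

Let $\alpha\neq\beta$ be disjoint, and let $\gamma=T_\alpha^mT_\beta^m$. By Lemma \ref{L:endpoint}, $\zeta(\eta,P_\gamma\lambda)$ does not depend on $[\lambda]\in\mathcal{U}$. If $[\lambda]$ tends to a curve that crosses $\alpha$ but not $\beta$, then $[P_\gamma\lambda]\to[\alpha]$. We can likewise arrange that $[P_\gamma\lambda]\to[\beta]$. By continuity, $\zeta_\alpha=\zeta_\beta$.

The curve graph is connected, so all the $\zeta_\alpha$ are equal to one point $\zeta_0$. Curves are dense in $\pml$, so $\zeta(\eta,\mu)=\zeta_0$ whenever $[\eta]\in\mathcal{U}$ and $[\mu]\neq[\eta]$.

Let $\phi\in\Gamma$ be a pseudo-Anosov element with both fixed points $[\lambda^\pm]$ in $\mathcal{U}$. It translates the image of the orbit $([\lambda^-],[\lambda^+])$ forwards, and $\phi^{-1}$ translates the image of $([\lambda^+],[\lambda^-])$ forwards. So $\phi^ko$ and $\phi^{-k}o$ both converge to $\zeta_0$. But they converge to the two distinct ends of an axis of $\phi$, a contradiction.
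\end{proof}

\appendix

\section{Complexity one}\label{A:one}

In this appendix $\xi=1$, and we prove the second statement of Theorem \ref{T:WP}. Now $\pml$ is a circle, any two of its points fill, and each stratum $\cS_\alpha$ is a single point. The sum of the length functions of a filling pair is proper on $\cT$ \cite{Ker92}.

The components of the thin part have bounded Weil--Petersson diameter, so every infinite ray is recurrent: it returns to the thick part at arbitrarily large times. We use three results of \cite{BMM10} about recurrent rays. Each has an ending lamination, which is not a curve and which carries a measure of bounded length along the ray. Two of them are asymptotic if and only if they have the same ending lamination. Two that are not asymptotic are asymptotic to the ends of a unique bi-infinite geodesic.

Let $v\in U\cT$. Its maximal forward ray leaves every compact set, so at most one point of $\pml$ has bounded length along the ray. There is such a point, which we call $e^+(v)$: it is the pinched curve if the ray is finite, and is carried by the ending lamination otherwise. By (W2), its length is strictly decreasing along the whole geodesic through $v$. Having non-increasing length is a closed condition, so $e^+$ is continuous. Put $e^-(v)=e^+(-v)$, and note that $e^-(v)\neq e^+(v)$.

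\begin{lemma}\label{L:bijection}
The map $(e^-,e^+)$ is a bijection from orbits of the Weil--Petersson flow to pairs of distinct points of $\pml$.
\end{lemma}

\begin{proof}
The image under $e^+$ of a unit circle in $U\cT$ is compact and contains every curve, so it is all of $\pml$. By the results just quoted, $e^+$ therefore identifies $\pml$ with the set consisting of the strata and the asymptote classes of infinite rays. Any two elements of this set are joined by a unique geodesic of $\cTb$. This follows from the $\cat$ property if one of them is a stratum, and from the third result above otherwise. The strata are isolated from one another, so by (W3) the interior of this geodesic lies in $\cT$.
\end{proof}

For $v$ based at $x$, define $\Psi(v)=(\eta,\mu)\in\qut$ by the conditions
\[
[\eta]=e^-(v),\qquad[\mu]=e^+(v),\qquad\ell_\eta(x)=\ell_\mu(x).
\]
This map is continuous and $\mcg$-equivariant. Along a fixed geodesic, with fixed representatives $(\eta_0,\mu_0)\in\qut$ of its ends, we have
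\[
\Psi(v)=a_s(\eta_0,\mu_0),\qquad s=\tfrac12\log\left(\ell_{\eta_0}(x)/\ell_{\mu_0}(x)\right).
\]
Since $\ell_{\eta_0}$ is strictly increasing, $\ell_{\mu_0}$ is strictly decreasing, and their sum is proper, $s$ increases strictly from $-\infty$ to $+\infty$. By Lemma \ref{L:bijection}, $\Psi$ is a continuous bijection that sends orbits onto orbits. By invariance of domain it is a homeomorphism. This completes the proof of Theorem \ref{T:WP}.

\end{document}
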